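\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
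\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\title[Iwasawa modules of function fields]
{Realization and distribution of Iwasawa modules of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a global function field $K$ of characteristic $p$ and a nonempty finite set $S$ of places.
For every countably based pro-$p$ group $G$, we determine which $\Z_p[[G]]$-modules are the Iwasawa modules of $G$-extensions of $K$ that are totally ramified at $S$ and unramified elsewhere.
It follows that the $\mu$-invariants of the $\Z_p$-extensions of $K$ are unbounded, and that for $d\ge2$ every pair $(\lambda,\mu)$ occurs for a $\Z_p^d$-extension of $K$.
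For finitely generated abelian $G$, we then prove that these modules follow a random matrix law as the ramification at $S$ grows, with the constant field fixed.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number, and consider a $\Z_p^d$-extension of a number field with layers $K_n$.
Cuoco and Monsky \cite{CM81} proved that the class numbers satisfy
\begin{equation}\label{eq:CM}
\ord_p(h_{K_n})=(\lambda n+\mu p^n)p^{(d-1)n}+O(p^{(d-1)n}),
\end{equation}
where $\lambda$ and $\mu$ are invariants of the Iwasawa module.
Greenberg asked whether the left side is a polynomial in $n$ and $p^n$ for large $n$.
Wan \cite{Wan19} proved such a polynomial formula for global function fields of characteristic $p$, when finitely many places ramify.
Kataoka \cite{Kat26b} proved one for the numbers of spanning trees in ramified coverings of graphs.
He also showed that, for $d\ge2$, every pair $(\lambda,\mu)$ comes from a covering of some bouquet.

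These results do not say which invariants, or which modules, occur over a \emph{given} base, nor how often they occur.
We answer both questions for function fields.

From now on, $K$ is the function field of a smooth projective geometrically connected curve $C$ over a finite field $\F$ of characteristic $p$.
We fix a nonempty finite set $S$ of places and put $U=C\setminus S$, $\cO_S=\cO(U)$ and $\Pi=\pi_1(U)$.
A bar on a curve denotes base change to $\ol\F$, and $\ol S=S(\ol\F)$.
For a pro-$p$ group $G$, a \emph{$(G,S)$-extension} is a Galois extension $K_\infty/K$ with group $G$ that is unramified outside $S$ and totally ramified at every place of $S$.
For a finite extension $L/K$, let $A(L)$ be the $p$-part of the divisor class group of degree zero.
The Iwasawa module $A(K_\infty)$ is the inverse limit of the groups $A(L)$, for $L\subset K_\infty$, under the norm maps.
It is a module over $\Lambda=\Z_p[[G]]$.

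\subsection{Realization of Iwasawa modules}

The group $H^1_c(\ol U,\Z_p)$ is free of rank $r=\gamma_C+\#\ol S-1$, where $\gamma_C$ is the $p$-rank of $C$.
We fix a basis and write $\Phi_0\in GL_r(\Z_p)$ for the matrix of Frobenius.
The dual group consists of row vectors and has a boundary map $\partial\colon\Z_p^r\to\Z_p[\ol S]$.
Let $I$ be the augmentation ideal of $\Lambda$, and put
\[
\cM=\Phi_0+M_r(I),\qquad
\cL=\Ker\bigl(\Lambda^r\to\Z_p^r\xrightarrow{\partial}\Z_p[\ol S]\bigr).
\]
For $\Phi\in\cM$ we define
\[
A(\Phi)=\cL/\cL(1-\Phi).
\]
For an open normal subgroup $V\subset G$, a subscript $V$ denotes the corresponding object for $G/V$.
We call $\Phi$ \emph{admissible} if right multiplication by $1-\Phi_V$ is injective on $I_V^{\oplus r}$ for every $V$.
For abelian $G$, this says that no nontrivial character of finite order vanishes on $\det(1-\Phi)$.

\begin{thm}\label{thm:real}
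Let $G$ be a countably based pro-$p$ group.
A $\Lambda$-module is the Iwasawa module of a $(G,S)$-extension of $K$ if and only if it is isomorphic to $A(\Phi)$ for an admissible $\Phi\in\cM$.
Given such a $\Phi$, we can choose the extension so that $A(K_\infty^V)\simeq A(\Phi_V)$ for every open normal subgroup $V$.
\end{thm}

The group $G$ may be finite, and it need not be abelian.
The statement is simplest for one rational place.

\begin{cor}\label{cor:one}
Suppose that $S$ consists of one place of degree one.
A $\Lambda$-module $M$ is the Iwasawa module of a $(G,S)$-extension if and only if it is the cokernel of a square matrix, the coinvariant module $M_G$ is isomorphic to $A(K)$, and $M_V$ is finite for every open normal subgroup $V$.
\end{cor}

Put
\[
t=\#S-1+\dim_{\F_p}\Pic(\cO_S)/p.
\]

\begin{cor}\label{cor:inv}
Let $G=\Z_p^d$ with $d\ge1$.
\begin{itemize}
\item[(1)]
Suppose $\#S\ge2$, and let $\lambda,\mu\ge0$ be integers, with $\lambda\ge t$ if $d=1$.
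Then some $(G,S)$-extension of $K$ satisfies \eqref{eq:CM} with these coefficients.
\item[(2)]
Let $K=\F(x)$ and $f\in\Lambda$.
Then $f$ generates the characteristic ideal of the Iwasawa module of a $(G,S)$-extension, for some $S$, if and only if $\chi(f)\ne0$ for every nontrivial character $\chi$ of finite order.
We may take $\#S\le2$.
\end{itemize}
\end{cor}

Earlier constructions vary the base.
This is the case for Iwasawa's examples with large $\mu$ \cite{Iwa73}, for Ozaki's realization of finite $\Z_p[[T]]$-modules \cite{Oza04}, and for Kataoka's results on graphs \cite{Kat26a,Kat26b}.
Over a fixed number field, Greenberg \cite{Gre73} asked whether the invariants of the $\Z_p$-extensions are bounded.
Baba\u{\i}cev \cite{Bab80} and Monsky \cite{Mon81} proved that $\mu$ is bounded.
Wan \cite[Section 1]{Wan19}, referring to Li and Zhao \cite{LZ97}, records the boundedness of $\mu$ over a fixed function field as an open problem.
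Corollary \ref{cor:inv}(1) gives a negative answer for every $K$, even with the ramified places fixed.

\subsection{Distribution of Iwasawa modules}

Let $G$ be a finitely generated abelian pro-$p$ group.
A sequence of compact subgroups $\cV_N\subset\Hom(\Pi,G)$ is \emph{exhausting} if, for every finite quotient $G'$ of $G$, each element of $\Hom(\Pi,G')$ lies in the image of $\cV_N$ for all large $N$.
For finite $G$, we may take the homomorphisms of conductor at most $N\sum_{P\in S}P$.
For $G=\Z_p^d$, we may take those whose coordinates modulo $p^n$ have Swan conductors at most $Np^{n-1}$ for all $n$ (Example \ref{eg:exh}).
The \emph{density} of a property is the limit of its Haar probability in $\cV_N$.

In Section \ref{sec:curves} we attach to each $\psi\in\Hom(\Pi,G)$, and a choice of basis, a Frobenius matrix $\Phi_\psi\in\cM$.
If $\psi$ defines a $(G,S)$-extension, its Iwasawa module is $A(\Phi_\psi)$.

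\begin{thm}\label{thm:dist}
Let $G$ be a finitely generated abelian pro-$p$ group and $(\cV_N)$ an exhausting sequence.
Then the $(G,S)$-extensions have density one.
If $\psi\in\cV_N$ and the basis are Haar random, then $\Phi_\psi$ converges in distribution to the Haar measure on $\cM$ as $N\to\infty$.
In particular, for each open ideal $\mathfrak a\subset\Lambda$, the limiting distribution of $A(K_\infty)/\mathfrak a$ is that of $A(\Phi)/\mathfrak a$ for a Haar random $\Phi\in\cM$.
\end{thm}

\begin{cor}\label{cor:dist}
The following hold for any exhausting sequence.
\begin{itemize}
\item[(1)]
For $G=\Z_p$, the extensions with $\mu=0$ have density one.
The density $c_j$ of those with $\mu=0$ and $\lambda=t+j$ is given by
\[
\sum_{j\ge0}c_jX^j=\prod_{i=1}^t\frac{1-p^{-i}}{1-p^{-i}X}.
\]
\item[(2)]
For $G=\Z_p^d$ with $d\ge2$, the extensions with $\lambda=\mu=0$ have density one.
\item[(3)]
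Let $G=\langle\sigma\rangle$ have order $p$, let $K=\F(x)$, and suppose that $S$ contains a place of degree prime to $p$.
For $(G,S)$-extensions $L/K$, the limiting distribution of $(\sigma-1)A(L)$ is that of the cokernel of a Haar random $t\times t$ matrix over $\Z_p[\zeta_p]$.
\end{itemize}
\end{cor}

As $t\to\infty$, the number $c_j$ tends to $p^{-j}\prod_{i>j}(1-p^{-i})$.
This is the law that Ellenberg, Jain and Venkatesh \cite{EJV11} conjectured for the $\lambda$-invariants of imaginary quadratic fields.
In the same limit, the distribution in (3) tends to the Cohen--Lenstra measure \cite{FW89}, as in Gerth's conjecture for cyclic number fields \cite{Ger87}.
That conjecture was proved by Smith \cite{Smi17} for imaginary quadratic fields, and by Koymans and Pagano \cite{KP22} in odd prime degree under the generalized Riemann hypothesis.
Over function fields, the theorem of Ellenberg, Venkatesh and Westerland \cite{EVW16} concerns primes other than the characteristic and large constant fields.
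A model at the characteristic was proposed by Cais, Ellenberg and Zureick-Brown \cite{CEZ13}.

In Theorem \ref{thm:dist} the set $S$ is fixed while the conductors grow.
We do not treat the family of all covers ordered by genus, and we prove nothing about number fields.

\subsection{Structure of this paper}

Sections \ref{sec:alg} and \ref{sec:curves} collect the algebraic and geometric tools.
Section \ref{sec:var} contains the main argument.
We first show, using residues, that twisting by Artin--Schreier characters moves the Frobenius matrix in every direction to first order.
We then pass to all orders by repeated differencing, since the matrix is a polynomial function of the twist at each finite level.
Differencing is also central to Smith's method \cite{Smi17}; here it is applied to the wild ramification at fixed places.
The two theorems and their corollaries are deduced in Sections \ref{sec:real} and \ref{sec:dist}.

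\section{Preliminaries on algebra}\label{sec:alg}

\subsection{Two elementary lemmas}

The first lemma combines Weyl differencing with the monotonicity of the bias of a multilinear form; see \cite{GW11,Lov19}.
We write $\bE$ for the average over a finite set.

\begin{lem}\label{lem:diff}
Let $V$ be a finite abelian group and $u\colon V\to\mathbb C$ a function with $|u|=1$.
Put $(\Delta_vu)(x)=u(x+v)\ol{u(x)}$.
Suppose that $k\ge1$ and that
\[
\beta(v_1,\dots,v_k)=\Delta_{v_1}\cdots\Delta_{v_k}u(x)
\]
is independent of $x$ and is a character in each variable.
Let $V_1,\dots,V_k$ be subgroups of $V$.
Then $|\bE_xu(x)|^{2^k}$ is at most the proportion of $(v_1,\dots,v_{k-1})\in V_1\times\dots\times V_{k-1}$ for which $\beta(v_1,\dots,v_{k-1},\cdot)$ is trivial on $V_k$.
\end{lem}

\begin{proof}
We have $|\bE_xu(x)|^2=\bE_v\bE_x\Delta_vu(x)$.
Iterating this with the Cauchy--Schwarz inequality bounds $|\bE_xu(x)|^{2^k}$ by the average of $\beta$ over $V^k$.
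For any $i$, the average of $\beta$ over a product of subgroups is the probability that the character of the $i$-th subgroup, obtained by fixing the other variables, is trivial.
Hence this average does not decrease when the $i$-th subgroup shrinks.
We shrink the subgroups one at a time.
\end{proof}

\begin{lem}\label{lem:indep}
Let $W$ be a vector space over a field $\cK$ of characteristic $p$, and let $F$ be an additive endomorphism with $F(cw)=c^pF(w)$.
Vectors fixed by $F$ that are independent over $\F_p$ are independent over $\cK$.
\end{lem}

\begin{proof}
Take a shortest relation $\sum c_iw_i=0$, with $c_1=1$.
Applying $F-1$ gives the shorter relation $\sum(c_i^p-c_i)w_i=0$.
So every $c_i$ lies in $\F_p$, a contradiction.
\end{proof}

\subsection{The invariants $l_0$ and $m_0$}

Let $G=\Z_p^d$ and $0\ne f\in\Lambda\simeq\Z_p[[T_1,\dots,T_d]]$.
Let $p^{m_0(f)}$ be the largest power of $p$ dividing $f$.
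Let $l_0(f)$ be the number of prime factors of $p^{-m_0(f)}f \bmod p$, with multiplicity, that are associated to some $\sigma-1$ with $\sigma\in G\setminus G^p$.
By \cite[Theorem 1.7]{CM81},
\begin{equation}\label{eq:sum}
\sum_{\chi^{p^n}=1,\ \chi(f)\ne0}\ord_p\chi(f)=(l_0(f)n+m_0(f)p^n)p^{(d-1)n}+O(p^{(d-1)n}).
\end{equation}

\section{Preliminaries on curves}\label{sec:curves}

We write $\Fr$ for the Frobenius generator of $\Gal(\ol\F/\F)$, and $F$ for the $p$-th power map.
The symbol $\eps$ always satisfies $\eps^2=0$.
For residues, duality and class field theory we refer to \cite{Ser88}.

\subsection{Artin--Schreier theory}\label{ss:AS}

Let $Y\to U$ be a finite \'etale covering with $\ol Y$ connected.
Let $B$ and $\cK$ be the coordinate ring and the function field of $\ol Y$.
Let $\widehat\cK=\prod_y\cK_y$ be the product of the completions at the points at infinity, and put
\[
\cQ=\widehat\cK/B.
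\]
The product of the maximal ideals of the valuation rings embeds in $\cQ$; call its image $\cQ^+$.
The space $\cQ/\cQ^+$ is finite-dimensional over $\ol\F$.
By Serre duality, its linear forms are $x\mapsto\sum_y\Res_y(x\omega)$, where $\omega$ is a differential regular on $\ol Y$ with at most simple poles at infinity.
The map $F-1$ is bijective on $\cQ^+$.
It is surjective on $\cQ/\cQ^+$ by Lang's theorem, hence on $\cQ$.

For $a\in\cO_S$, let $\phi_a\colon\Pi\to\F_p$ be the character of the equation $y^p-y=a$.
Let $\mathcal E_a$ be the sheaf $\F_p[\eps]$ on which $\Pi$ acts by $1+\eps\phi_a$.

\begin{lem}\label{lem:AS}
We have $H^i_c(\ol Y,\F_p)=0$ for $i\ne1$, and
\begin{align*}
H^1_c(\ol Y,\F_p)&=\{h\in\cQ\mid Fh=h\},\\
H^1_c(\ol Y,\mathcal E_a)&=\{h+\eps h'\in\cQ[\eps]\mid Fh=h,\ (F-1)h'=ah\}.
\end{align*}
These identifications respect $\Fr$ and the automorphisms of $Y/U$.
\end{lem}

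\begin{proof}
The sheaves $\F_p$ and $\mathcal E_a$ are the kernels of the surjective endomorphisms $F-1$ of $\cO$ and $(1-\eps a)F-1$ of $\cO[\eps]$.
Cohomology with compact support is the shifted cone of the restriction map from $\ol Y$ to the fields $\cK_y$.
The sheaf $\cO$ has no higher cohomology on these affine schemes.
We therefore obtain the two-term complexes on $\cQ$ and $\cQ[\eps]$, placed in degrees $1$ and $2$.
\end{proof}

\subsection{Frobenius matrices and class groups}

The results of this subsection are standard; compare Crew \cite{Cre87}.
Let $R$ be a finite local ring, possibly noncommutative, with maximal ideal $\mathfrak m$ and residue field $\F_p$.
Let $\rho\colon\Pi\to1+\mathfrak m$ be a continuous homomorphism.
Write $R_\rho$ for $R$ with $\Pi$ acting by left multiplication, and consider the right $R$-module
\[
H(\rho)=H^1_c(\ol U,R_\rho).
\]

\begin{lem}\label{lem:free}
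The module $H(\rho)$ is free of rank $r$, and its formation commutes with base change in $R$.
\end{lem}

\begin{proof}
For a finite left $R$-module $M$, the sheaf $R_\rho\otimes_RM$ is an iterated extension of constant sheaves $\F_p$.
By Lemma \ref{lem:AS}, the functor $M\mapsto H^1_c(\ol U,R_\rho\otimes_RM)$ is exact.
It is therefore $H(\rho)\otimes_R-$, and $H(\rho)$ is flat, hence free.
Taking $M=\F_p$ gives the rank.
\end{proof}

Inverse limits extend the lemma to profinite rings.
The \emph{Frobenius matrix} of a basis $(h_j)$ is defined by $\Fr h_j=\sum_ih_i\Phi_{ij}$.
For $\psi\colon\Pi\to G\subset\Lambda^\times$, the bases of $H(\psi)$ lifting the fixed basis of $H^1_c(\ol U,\Z_p)$ form a torsor under $1+M_r(I)$.
Each of them has a Frobenius matrix $\Phi_\psi\in\cM$.

\begin{prop}\label{prop:class}
Suppose that $\psi$ defines a $(G,S)$-extension $K_\infty$, and put $\Phi=\Phi_\psi$.
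Then $\Phi$ is admissible, $A(K_\infty^V)\simeq A(\Phi_V)$ for every $V$, and $A(K_\infty)\simeq A(\Phi)$.
\end{prop}

\begin{proof}
Let $L=K_\infty^V$, with projective curve $C_L$, and let $Y\subset C_L$ be the inverse image of $U$.
Then $H(\psi_V)=H^1_c(\ol Y,\Z_p)$.
Taking the coefficient of the identity identifies the $\Z_p[G/V]$-dual of this module with its $\Z_p$-dual.
So the latter is the module of row vectors $\Z_p[G/V]^r$, and the transpose of $\Fr$ is right multiplication by $\Phi_V$.
Passing to a quotient of $G/V$ is dual to pull-back in cohomology.

Let $T_L$ be the maximal abelian pro-$p$ quotient of $\pi_1(\ol C_L)$.
The dual of the localization sequence is
\[
0\to T_L\to\Z_p[G/V]^r\to\Z_p[\ol C_L\setminus\ol Y].
\]
Total ramification gives $\ol C_L\setminus\ol Y=\ol S$.
Thus the last map is the augmentation followed by $\partial$, and $T_L=\cL_V$.
Class field theory identifies $A(L)$ with the Frobenius coinvariants of $T_L$, compatibly with norms.
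This gives the isomorphisms.
Since $A(L)$ is finite, $1-\Phi_V$ is injective on $\cL_V\supset I_V^{\oplus r}$.
\end{proof}

\begin{lem}\label{lem:smith}
We have $\Cok(1-\Phi_0)\simeq\Z_p^{\#S-1}\oplus(\Pic(\cO_S)\otimes\Z_p)$.
Hence $1-\Phi_0$ is equivalent over $\Z_p$ to $1_{r-t}\oplus\diag(a_1,\dots,a_t)$, where $a_i\in p\Z_p$ and exactly $\#S-1$ of the $a_i$ vanish.
\end{lem}

\begin{proof}
Put $D=\Q_p/\Z_p$.
The Pontryagin dual of the cokernel is $H^1_c(\ol U,D)^{\Fr}=H^1_c(U,D)$.
The localization sequence gives
\[
0\to D^S/D\to H^1_c(U,D)\to H^1(C,D)\to\bigoplus_{P\in S}H^1(P,D).
\]
By class field theory, the kernel of the last map is $\Hom(\Pic(\cO_S),D)$.
\end{proof}

\subsection{Characters of $\Pi$}

Put $\cW=\Hom(\Pi,\F_p)=\cO_S/(F-1)\cO_S$, a countable vector space.

\begin{lem}\label{lem:char}
\begin{itemize}
\item[(1)]
Homomorphisms from $\Pi$ lift along surjections of finite $p$-groups.
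Every element of $\cW$ lifts to $\Hom(\Pi,\Z_p)$.
\item[(2)]
For $P\in S$, the restriction of $\cW$ to an inertia group at $P$ has infinite dimension.
\end{itemize}
\end{lem}

\begin{proof}
Since $U$ is affine, $H^2(\Pi,\F_p)\subset H^2(U,\F_p)=0$, which gives (1).
By Riemann--Roch, $\cO_S$ contains functions with a pole of any large order at $P$.
Those with distinct pole orders prime to $p$ give independent characters of inertia.
\end{proof}

\section{Variation of the Frobenius matrix}\label{sec:var}

We call a homomorphism $\Pi\to G$ \emph{geometrically surjective} if it maps $\pi_1(\ol U)$ onto $G$.
This holds if it is totally ramified at $S$.

\subsection{First-order variation}

\begin{prop}\label{prop:first}
Let $G$ be a finite $p$-group, $R=\F_p[G]$, and $\psi\colon\Pi\to G$ geometrically surjective.
Let $(h_j)$ be a basis of $H(\psi)$ over $R$, with Frobenius matrix $\Phi$.
For every $D\in M_r(R)$, there are $\phi\in\cW$ and a basis of $H(\psi(1+\eps\phi))$ over $R[\eps]$ that lifts $(h_j)$ and has Frobenius matrix $\Phi+\eps D$.
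\end{prop}

\begin{proof}
Let $Y\to U$ be the covering defined by $\psi$, and use the notation of Subsection \ref{ss:AS}.
Then $H=H(\psi)$ is the subgroup of $\cQ$ fixed by $F$, and $H(\psi(1+\eps\phi_a))=H^1_c(\ol Y,\mathcal E_a)$.
We write the action of $G$ on the right.

We first claim that the $\ol\F$-linear map
\begin{equation}\label{eq:mult}
\cO_S\otimes_\F\ol\F\longrightarrow\Hom_R(H,\cQ/\cQ^+),\qquad a\longmapsto(h\mapsto ah),
\end{equation}
is surjective.
The target is $(\cQ/\cQ^+)^r$.
Choose lifts $\tilde h_j\in\widehat\cK$ of the $h_j$.
A linear form that kills the image is given by differentials $\omega_1,\dots,\omega_r$ on $\ol Y$ such that
\[
\sum_j\sum_y\Res_y(a\tilde h_j\omega_j)=0\qquad\text{for all }a\in\cO_S\otimes\ol\F.
\]
Residues are compatible with traces.
Hence
\[
\eta=\sum_j\sum_{g\in G}(\tilde h_jg)(\omega_jg),
\]
viewed as a tuple of local differentials at the points of $\ol S$, is orthogonal to $\cO_S\otimes\ol\F$.
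By Serre duality on $\ol C$, it is the expansion of a global differential on $\ol U$.
Dividing by a nonzero rational differential $\omega$ on $\ol C$, we obtain
\[
\sum_{j,g}\frac{\omega_jg}{\omega}\,h_jg=0\qquad\text{in the $\cK$-vector space }\widehat\cK/\cK.
\]
The map $H\to\widehat\cK/\cK$ is injective, because $z\in\cK$ and $z^p-z\in B$ imply $z\in B$.
The elements $h_jg$ form an $\F_p$-basis of $H$ and are fixed by $F$.
By Lemma \ref{lem:indep}, all $\omega_j$ vanish.
This proves the claim.

Let $\Fr$ act on $\Hom_R(H,\cQ)$ by conjugation, and let $e\in\End_R(H)$ have matrix $D\Phi^{-1}$.
By Lang's theorem, $\Fr-1$ is surjective on $\End_R(H)\otimes\ol\F$.
So there is $n\in\Hom_R(H,\cQ)$ with $\Fr(n)-n=e$.
Since $(F-1)e=0$, the map $(F-1)n$ is invariant under $\Fr$.
The surjection \eqref{eq:mult} is Galois equivariant, so Galois descent gives $a\in\cO_S$ with
\[
ah-(F-1)n(h)\in\cQ^+\qquad\text{for all }h\in H.
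\]
As $F-1$ is bijective on $\cQ^+$, there is a unique $n^+\in\Hom_R(H,\cQ^+)$ such that $(F-1)(n+n^+)(h)=ah$ for all $h$.
By uniqueness, $n^+$ is invariant under $\Fr$.

By Lemma \ref{lem:AS}, the map $s(h)=h+\eps(n+n^+)(h)$ is an $R$-linear section of $H^1_c(\ol Y,\mathcal E_a)\to H$.
It satisfies
\[
\Fr s(h)=s(\Fr h)+\eps\,e(\Fr h).
\]
Thus the basis $(s(h_j))$ has Frobenius matrix $\Phi+\eps D$.
\end{proof}

\subsection{Equidistribution at finite level}

Let $G$ be a finite $p$-group, $Z$ a central subgroup, and $G_1=G/Z$.
For $m\ge1$ put
\[
R=(\Z/p^m\Z)[G],\qquad R_1=(\Z/p^m\Z)[G_1],\qquad J=\Ker(R\to R_1).
\]
Let $\psi\colon\Pi\to G$ be a homomorphism whose projection $\psi_1\colon\Pi\to G_1$ is totally ramified at $S$.
Fix a basis $b_1$ of $H(\psi_1)$ over $R_1$, with Frobenius matrix $\Phi_1$.
The lifts of $\psi_1$ are the products $\psi\xi$ with $\xi\in\Hom(\Pi,Z)$.

\begin{prop}\label{prop:key}
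Let $(\cV_N)$ be an exhausting sequence of finite subgroups of $\Hom(\Pi,Z)$.
Choose $\xi\in\cV_N$ uniformly, and then choose uniformly a basis of $H(\psi\xi)$ over $R$ that lifts $b_1$.
As $N\to\infty$, the following hold.
\begin{itemize}
\item[(1)] The probability that $\psi\xi$ is totally ramified at $S$ tends to $1$.
\item[(2)] The Frobenius matrix becomes uniformly distributed on the lifts of $\Phi_1$ to $M_r(R)$.
\end{itemize}
\end{prop}

\begin{proof}
(1)
If $\psi\xi$ is not totally ramified at $P$, then $\chi\circ(\psi\xi)$ is unramified at $P$ for some nonzero $\chi\colon G\to\F_p$.
By the assumption on $\psi_1$, we have $\chi|_Z\ne0$.
By Lemma \ref{lem:char}, the restriction of $\chi\circ\xi$ to inertia is uniformly distributed on a group whose order tends to infinity.
So each of the finitely many pairs $(P,\chi)$ has probability tending to $0$.

(2)
We divide the proof into four steps.

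\emph{Step 1: a universal matrix.}
Let $\cG$ be the maximal abelian pro-$p$ quotient of $\Pi$.
Put $\bR=R[[\cG]]$, and define $\rho\colon\Pi\to\bR^\times$ by $\rho(\sigma)=\psi(\sigma)[\sigma]$.
Let $\cB$ be the set of bases of $H(\rho)$ that lift $b_1$ along the map $\bR\to R_1$ sending $\cG$ to $1$.
It is a torsor under a compact group, and we give it the Haar probability measure.
The Frobenius matrix $\bPhi$ of $b\in\cB$ is a measure on $\cG$ with values in $M_r(R)$.

Each $\xi$ defines a surjection $\bR\to R$ by $[x]\mapsto\xi(x)$.
It sends $\rho$ to $\psi\xi$ and $\bPhi$ to $\int\xi\,d\bPhi$.
It also sends the measure on $\cB$ to the uniform measure on the bases lifting $b_1$.
Let $\theta$ be a complex character of the additive group $M_r(R)$ that is nontrivial on $M_r(J)$, and put
\[
u(\xi)=\theta\Bigl(\int\xi\,d\bPhi\Bigr).
\]
By Fourier inversion and dominated convergence, it suffices to prove that
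\begin{equation}\label{eq:goal}
\lim_{N\to\infty}\bE_{\xi\in\cV_N}u(\xi)=0\qquad\text{for almost every }b\in\cB.
\end{equation}

\emph{Step 2: differencing.}
The ideal $J$ is nilpotent.
Let $k\ge1$ be maximal such that $\theta$ is nontrivial on $M_r(J^k)$.
The $k$-fold difference of $u$ is
\[
\theta\Bigl(\int\xi\prod_{i=1}^k(\xi_i-1)\,d\bPhi\Bigr)
=\theta\Bigl(\int\prod_{i=1}^k(\xi_i-1)\,d\bPhi\Bigr)=:\beta(\xi_1,\dots,\xi_k).
\]
It is a character in each variable, since $zz'-1\equiv(z-1)+(z'-1)\pmod{J^2}$ for $z,z'\in Z$.

The ideal $J^k$ is generated by the central elements $\prod_{i=1}^k(z_i-1)$ with $z_i\in Z$.
So we can choose the $z_i$ such that
\[
E\longmapsto\theta\Bigl(E\prod_{i=1}^k(z_i-1)\Bigr)
\]
is a nontrivial character of $M_r(R)$.
Replacing $z_1$ by some $z_1^{p^j}$, we may assume that this character has order $p$.
It is trivial on $M_r(J)$, so it has the form $\exp(2\pi\sqrt{-1}\,\ell(E)/p)$ for a nonzero linear form $\ell$ on $M_r(\F_p[G_1])$.
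For $\phi_1,\dots,\phi_k\in\cW$ put
\[
\tau(\phi_1,\dots,\phi_k)=\ell\Bigl(\int\phi_1\cdots\phi_k\,d\bPhi\Bigr),
\]
where $\bPhi$ is reduced to a measure with values in $M_r(\F_p[G_1])$.
If $\tilde\phi_i\in\Hom(\Pi,\Z_p)$ lifts $\phi_i$, then
\begin{equation}\label{eq:tau}
\beta(z_1^{\tilde\phi_1},\dots,z_k^{\tilde\phi_k})=\exp\bigl(2\pi\sqrt{-1}\,\tau(\phi_1,\dots,\phi_k)/p\bigr).
\end{equation}

\emph{Step 3: non-vanishing in the last variable.}
Call $(\phi_1,\dots,\phi_{k-1})$ \emph{good} if
\[
\psi'=(\psi_1,\phi_1,\dots,\phi_{k-1})\colon\Pi\to G'=G_1\times\F_p^{k-1}
\]
is geometrically surjective.
Fix a good tuple.
We claim that the linear form $\tau(\phi_1,\dots,\phi_{k-1},\cdot)$ on $\cW$ is nonzero for almost every $b$.

Put $R'=\F_p[G']$.
Map $\bR$ to $R'$ by the projection $G\to G_1$ and by $[x]\mapsto(\phi_1(x),\dots,\phi_{k-1}(x))$.
For $\phi\in\cW$, lift this to a map $\bR\to R'[\eps]$ by multiplying the image of $[x]$ by $1+\eps\phi(x)$.
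Write $\Phi'+\eps D(\phi)$ for the image of $\bPhi$.
Then
\[
\tau(\phi_1,\dots,\phi_{k-1},\phi)=\ell'(D(\phi)),
\]
where $\ell'$ is the nonzero linear form on $M_r(R')$ defined by
\[
\ell'(E\cdot[y])=\ell(E)\,y_1\cdots y_{k-1}\qquad(E\in M_r(\F_p[G_1]),\ y\in\F_p^{k-1}).
\]
Partition $\cB$ into finitely many classes according to the image of $b$ over $R'$.
We work in one class, so that $\Phi'$ is fixed.
Changing a basis over $R'[\eps]$ by $1+\eps E$ adds the commutator $\Phi'E-E\Phi'$ to $D(\phi)$.

Suppose that $\ell'$ kills all these commutators.
Choose $D$ with $\ell'(D)\ne0$, and apply Proposition \ref{prop:first} to $\psi'$.
We obtain $\phi$ with $\ell'(D(\phi))\ne0$ for every $b$ in the class.

Suppose now that $\ell'$ does not kill all these commutators.
The class is a torsor under $1+M_r(\mathfrak a)$, where $\mathfrak a$ is the intersection of the kernels of $\bR\to R_1$ and $\bR\to R'$.
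Let $W'\subset\cW$ be a finite subspace that meets the span of $\phi_1,\dots,\phi_{k-1}$ trivially.
An element of $1+M_r(\mathfrak a)$ maps to $1+\eps E(\phi)$, and this defines a homomorphism
\[
1+M_r(\mathfrak a)\to\Hom(W',M_r(R')).
\]
It is surjective.
Indeed, we can find $x\in\cG$ that is killed by all $\phi_i$ and has any prescribed values on $W'$.
For such $x$ and any $c\in\bR$, the element $c([x]-1)$ lies in $\mathfrak a$, and its image is $\eps\phi(x)$ times the image of $c$ in $R'$.
Hence the restriction of $\ell'\circ D$ to $W'$ is uniformly distributed.
It vanishes with probability $1/\#W'$, and $W'$ can be arbitrarily large.
This proves the claim.

\emph{Step 4: conclusion.}
There are countably many good tuples, so for almost every $b$ the claim holds for all of them.
Fix such a $b$.
Given a finite subspace $W\subset\cW$, choose a finite subspace $W''\subset\cW$ on which $\tau(\phi_1,\dots,\phi_{k-1},\cdot)$ is nonzero for every good tuple in $W^{k-1}$.
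By Lemma \ref{lem:char}, both subspaces lift to finitely generated submodules of $\Hom(\Pi,\Z_p)$.
Let $V_i$ be the group of all $z_i^{\tilde\phi}$, where $\tilde\phi$ runs over the lift of $W$ if $i<k$ and over the lift of $W''$ if $i=k$.
These finite groups lie in $\cV_N$ for large $N$.
By Lemma \ref{lem:diff} and \eqref{eq:tau}, the quantity $|\bE_{\xi\in\cV_N}u(\xi)|^{2^k}$ is then at most the proportion of tuples in $W^{k-1}$ that are not good.

Let $\cW_0\subset\cW$ be the finite subspace spanned by the characters of the constant extension and those factoring through $\psi_1$.
A proper subgroup of $G'$ is killed by a nonzero map to $\F_p$, and $\psi_1$ is geometrically surjective.
So if a tuple is not good, some nontrivial linear combination of its entries lies in $\cW_0$.
The proportion of such tuples is at most $p^{k-1}\#\cW_0/\#W$.
As $W$ is arbitrary, \eqref{eq:goal} follows.
\end{proof}

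\section{Realization of Iwasawa modules}\label{sec:real}

\subsection{Proof of Theorem \ref{thm:real}}

Necessity is Proposition \ref{prop:class}.
For sufficiency, let $\Phi\in\cM$ be admissible.
We will construct a $(G,S)$-extension and a basis such that
\begin{equation}\label{eq:Q}
1-\Phi_\psi=Q(1-\Phi),\qquad Q\in1+M_r(I).
\end{equation}
This suffices: we have $\cL_VQ_V=\cL_V$, so $A((\Phi_\psi)_V)=A(\Phi_V)$ for every $V$.

Choose open normal subgroups $G=V_0\supset V_1\supset\cdots$ with trivial intersection and successive indices $p$.
The chain is finite if $G$ is finite.
Put $G_n=G/V_n$ and $\Lambda_n=\Z_p[G_n]$.
The kernel of $G_n\to G_{n-1}$ is central.
We construct by induction:
\begin{itemize}
\item compatible homomorphisms $\psi_n\colon\Pi\to G_n$, totally ramified at $S$;
\item compatible bases $b_n$ of $H(\psi_n)$ over $\Lambda_n$;
\item admissible matrices $\Phi^{(n)}\in\cM$ whose images over $\Lambda_n$ are the Frobenius matrices of the $b_n$.
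\end{itemize}
We start with the fixed basis $b_0$ and $\Phi^{(0)}=\Phi$.

Suppose that the data for $n-1$ are given.
Let $\Psi\in M_r(\Lambda_n)$ be the image of $\Phi^{(n-1)}$, and put $J=\Ker(\Lambda_n\to\Lambda_{n-1})$.
By admissibility, $1-\Psi$ is injective on the lattice $J^{\oplus r}$.
So there is $m\ge1$ with
\begin{equation}\label{eq:m}
p^mJ^{\oplus r}\subset J^{\oplus r}(1-\Psi).
\end{equation}
By Lemma \ref{lem:char}, $\psi_{n-1}$ lifts to $G_n$.
Proposition \ref{prop:key} then gives a totally ramified lift $\psi_n$, together with a basis of $H(\psi_n)/p^m$ that lifts $b_{n-1}\bmod p^m$ and has Frobenius matrix $\Psi\bmod p^m$.
The ring $\Lambda_n$ surjects onto the fiber product of $\Lambda_{n-1}$ and $\Lambda_n/p^m$ over $\Lambda_{n-1}/p^m$.
Hence this basis and $b_{n-1}$ have a common lift $b_n$.
Its Frobenius matrix $\Psi'$ is congruent to $\Psi$ modulo $J\cap p^m\Lambda_n=p^mJ$.

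By \eqref{eq:m}, we can write $\Psi-\Psi'=E(1-\Psi)$ with $E\in M_r(J)$.
In other words, $1-\Psi'=(1+E)(1-\Psi)$.
Lift $1+E$ to $Q_n\in M_r(\Lambda)$, and define $\Phi^{(n)}$ by
\[
1-\Phi^{(n)}=Q_n(1-\Phi^{(n-1)}).
\]
Since $Q_n\in1+M_r(I)$ is invertible, $\Phi^{(n)}$ lies in $\cM$ and is admissible.
This completes the induction.

The matrix $Q_n$ maps to $1$ over $\Lambda_{n-1}$, so the products $Q_n\cdots Q_1$ converge to some $Q$.
The limit $\psi$ of the $\psi_n$ defines a $(G,S)$-extension, and the limit of the $b_n$ satisfies \eqref{eq:Q}.
\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Here $\partial=0$, so $A(\Phi)=\Cok(1-\Phi)$, and $A(\Phi_V)$ is its module of $V$-coinvariants.
The conditions are therefore necessary.

Conversely, let $M=\Cok B$ satisfy them.
Over the local ring $\Lambda$, the matrix $B$ is equivalent to the sum of an identity matrix and a matrix of size $\dim_{\F_p}M_G/p\le r$.
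So we may assume that $B$ has size $r$.
The matrices $B\bmod I$ and $1-\Phi_0$ have isomorphic cokernels, hence are equivalent over $\Z_p$.
Thus we may assume that $\Phi=1-B$ lies in $\cM$.
It is admissible because every $M_V$ is finite, and Theorem \ref{thm:real} applies.
\end{proof}

Now let $G=\Z_p^d$, let $\Phi$ be admissible, and put $f=\det(1-\Phi)$.
The quotient $\Lambda^r/\cL$ is a free $\Z_p$-module of finite rank with trivial $G$-action.
The kernel and cokernel of $1-\Phi$ on it have the same rank.
By the snake lemma, $f$ generates the characteristic ideal of $A(\Phi)$.
For $V=G^{p^n}$, the space $\cL_V\otimes\ol{\Q_p}$ is the sum of $\Ker(\partial)\otimes\ol{\Q_p}$ and $r$ copies of each nontrivial character of $G/V$.
So an extension with $A(K_\infty^V)\simeq A(\Phi_V)$ for all $V$ satisfies
\begin{equation}\label{eq:h}
\ord_p(h_{K_n})=\ord_p(h_K)+\sum_{\chi^{p^n}=1,\ \chi\ne1}\ord_p\chi(f).
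\end{equation}
By \eqref{eq:sum}, its invariants are $\lambda=l_0(f)$ and $\mu=m_0(f)$.

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Let $a_1,\dots,a_t$ be as in Lemma \ref{lem:smith}.
Suppose that $f_i\in a_i+I$, and that no nontrivial character of finite order vanishes on any $f_i$.
Then some admissible $\Phi$ has $1-\Phi$ equivalent to $1_{r-t}\oplus\diag(f_1,\dots,f_t)$.
So $f_1\cdots f_t$ occurs as a characteristic power series.

(1)
We may assume $a_1=0$.
Put $g=T_1$ if $d=1$, and $g=T_1^2-T_2^3$ if $d\ge2$.
In the second case, $g\bmod p$ is irreducible and lies in the square of the maximal ideal, so $l_0(g)=0$.
For $j\ge0$ and $h_i\in I$, put
\[
f_1=p^\mu(T_1^jg+ph_1),\qquad f_i=a_i+g+ph_i\quad(2\le i\le t).
\]
There are countably many nontrivial characters of finite order, and each has infinite image on $I$.
So the non-vanishing condition holds for Haar almost all $h_i$.
The product has $m_0=\mu$.
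It has $l_0=j+t$ if $d=1$, and $l_0=j$ if $d\ge2$.

(2)
Necessity follows from admissibility.
If $f\in I$, take $S=\{0,\infty\}$, so that $t=1$ and $a_1=0$.
Otherwise, after multiplying by a unit, $f\equiv p^a\pmod I$ for some $a\ge0$.
Let $S$ consist of one place of degree $p^a$, so that $\Pic(\cO_S)\simeq\Z/p^a\Z$.
If $a\ge1$, then $t=1$ and we may take $a_1=p^a$ and $f_1=f$.
If $a=0$, then $t=0$ and $f$ is a unit.
\end{proof}

\begin{eg}
Take $K=\F_p(x)$, $S=\{0,\infty\}$, $d=1$ and $f=p^\mu T_1$.
By \eqref{eq:h}, for each $\mu\ge0$ there is a $\Z_p$-extension of $K$, ramified only at $0$ and $\infty$, such that
\[
\ord_p(h_{K_n})=\mu(p^n-1)+n\qquad\text{for all }n\ge0.
\]
\end{eg}

\section{Distribution of Iwasawa modules}\label{sec:dist}

\subsection{Proof of Theorem \ref{thm:dist}}

Let $G'$ be a finite quotient of $G$, and let $m\ge1$.
Apply Proposition \ref{prop:key} to $G'$, with $Z=G'$ and with the images of the $\cV_N$.
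It shows that $\Phi_\psi$ becomes uniformly distributed on the image of $\cM$ in $M_r((\Z/p^m\Z)[G'])$.
The space $\cM$ is the inverse limit of these images, so we obtain convergence in distribution.

Total ramification can be tested on $G/G^p$.
It therefore has density one, by Proposition \ref{prop:key}(1).
Finally, by the Artin--Rees lemma, the isomorphism class of $A(\Phi)/\mathfrak a$ is a locally constant function of $\Phi$.
The last assertion follows from this and Proposition \ref{prop:class}.
\qed

\begin{eg}\label{eg:exh}
We check the exhausting sequence for $\Z_p^d$ given in the introduction; it suffices to treat $d=1$.
The groups $\cV_N$ are compact, since there are finitely many characters modulo $p^n$ of bounded conductor.
A character modulo $p^m$ is defined by a Witt vector $(a_0,\dots,a_{m-1})$ over $\cO_S$.
Extending the vector by zeros lifts the character to $\Z_p$.
Modulo $p^n$, the Swan conductor of this lift at $P$ is at most $p^{n-1}$ times the largest pole order of the $a_i$ at $P$; see \cite{KW18}.
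So the lift lies in $\cV_N$ for large $N$.
\end{eg}

\subsection{Proof of Corollary \ref{cor:dist}}

Let $\Phi\in\cM$ be Haar random.
By Lemma \ref{lem:smith}, a constant equivalence puts $1-\Phi$ in block form $(X_{ij})_{1\le i,j\le2}$ with $X_{11}\equiv1_{r-t}\pmod I$.
Then $1-\Phi$ is equivalent to $1_{r-t}\oplus B$, where
\[
B=X_{22}-X_{21}X_{11}^{-1}X_{12}.
\]
Conditioning on the blocks other than $X_{22}$ shows that $B$ is Haar distributed on $\diag(a_1,\dots,a_t)+M_t(I)$.

(1)
Write $T=T_1$.
Modulo $p$ we have $B=TB'$, with $B'$ Haar random in $M_t(\F_p[[T]])$.
The first column of $B'$ has valuation $v$ with probability $(1-p^{-t})p^{-tv}$.
Row operations reduce the rest of the determinant to a Haar random matrix of size $t-1$.
By induction, $\det B'\ne0$ almost surely, and $\ord_T\det B'$ has the stated generating function.
The condition that $\mu=0$ and $\lambda=t+j$ is open and closed in $\cM$, so Theorem \ref{thm:dist} gives its density.
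As $\sum_jc_j=1$, the condition $\mu=0$ has density one.

(2)
Put $f=\det(1-\Phi)$.
Let $\cM_n\subset\cM$ be the open and closed set on which $f$ maps to zero in $\F_p[\Z/p^n\Z]=\F_p[T]/(T^{p^n})$ under some surjection $G\to\Z/p^n\Z$.
There are at most $p^{dn}$ such surjections.
Each lifts to a surjection onto $\Z_p$, which preserves the Haar distribution of $\Phi$.
The generating function in (1) converges at $X=3/2$.
Hence the measure of $\cM_n$ is $O(p^{dn}(2/3)^{p^n})$, which tends to $0$.

Since $d\ge2$, every $\sigma\in G$ is killed by some surjection $G\to\Z/p^n\Z$.
So outside $\cM_n$, the reduction of $f$ modulo $p$ is nonzero and is not divisible by any $\sigma-1$.
That is, $l_0(f)=m_0(f)=0$.
The assertion follows from Theorem \ref{thm:dist} by letting $n\to\infty$.

(3)
Here $\cL=I^{\oplus r}$, and all $a_i$ vanish.
The map $\sigma\mapsto\zeta_p$ identifies $I$ with $\varpi\Z_p[\zeta_p]$, where $\varpi=\zeta_p-1$.
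Therefore $A(\Phi)\simeq\Cok(\varpi B')$ with $B'$ Haar random in $M_t(\Z_p[\zeta_p])$, and $\varpi A(\Phi)\simeq\Cok B'$.
For each finite module, the condition that $\Cok B'$ is isomorphic to it is open and closed.
Theorem \ref{thm:dist} now gives the result.
\qed

\end{document}
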